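\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}

\title[Counting Fatou directions]{Counting Fatou directions for endomorphisms of $\mathbb{CP}^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pk}{{\mathbb{P}^k}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\trace}{trace}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\begin{abstract}
Consider an endomorphism of $\mathbb{CP}^k$ of degree $d\geq 2$ with Green current $T$, and write $J_q=\mathrm{Supp}(T^q)$. Dujardin proved that a typical point of $J_q\setminus J_{q+1}$ has at least $k-q$ Fatou directions, and that for $q=1$ all other directions are expanded at rate at least $\frac{\log d}{2}$. We give a short proof of both theorems, using linear algebra and two integrations by parts. The expansion is obtained for every $q$, as Dujardin conjectured, and along the whole sequence of iterates.
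\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}
Throughout the paper $f$ is a holomorphic self-map of $\pk$, $k\geq 2$, of algebraic degree $d\geq2$, and $\omega$ is the Fubini--Study form. The forms $d^{-n}(f^n)^*\omega$ converge to the \emph{Green current} $T$. The supports $J_q=\supp(T^q)$ of its powers decrease from the Julia set $J_1$ \cite{fs,ueda} to the support $J_k$ of the equilibrium measure $\mu=T^k$. Each $J_q$ carries the \emph{trace measure} $\sigma_{T^q}=T^q\wedge\omega^{k-q}$, which for $q<k$ is in general not invariant.

At $\mu$-typical points every direction is expanded: by a theorem of Briend and Duval \cite{bd}, no Lyapunov exponent of $\mu$ is smaller than $\frac{\log d}{2}$. On $J_q\setminus J_{q+1}$ only $q$ directions should be expanded. It was long hoped that the others would be tangent to submanifolds on which the iterates are equicontinuous, but this already fails on $\mathbb{P}^2$ \cite{nonlaminar}. So the question has to be asked about tangent vectors.

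\subsection{The number of Fatou directions}
Following Dujardin \cite{fatou}, define the \emph{Fatou subspace} at $x$ by
$$\F_x=\set{v\in T_x\pk,\ \limsup_{n\to\infty}\frac1n\log\norm{df^n_x(v)}\leq 0}.$$
Let $1\leq q\leq k-1$. He conjectured that at $\sigma_{T^q}$-a.e. point of $J_q\setminus J_{q+1}$ this subspace has dimension $k-q$, and that $\limsup\frac1n\log\norm{df^n_x(v)}\geq\frac{\log d}{2}$ for all $v\notin\F_x$. He also raised the possibility of having a liminf in the latter inequality.

The two main theorems of \cite{fatou} are the bound $\dim\F_x\geq k-q$, for every $q$, and the conjecture itself for $q=1$. The first is proved by attaching tangent spaces to the current $T^q$. The second takes much longer. It relies on the geometry of the iterates of a linear subspace, following Dinh \cite{dinh} and De Th\'elin \cite{dt-saddle}, on the geometric intersection of currents, and on estimates for inverse branches. For $q>1$ that method needs an additional geometric hypothesis, called $(H_q)$. We know of no earlier unconditional proof for $q>1$.

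\subsection{Results and methods}
The following statement contains both theorems of Dujardin, as well as the liminf form of his conjecture.

\begin{thm}\label{thm:main}
Let $1\leq q\leq k-1$. There is a constant $A>0$ such that for $\sigma_{T^q}$-a.e. $x\in J_q\setminus J_{q+1}$, the subspace $\F_x$ has dimension exactly $k-q$, and:
\begin{enumerate}[i.]
\item $\norm{df^n_x(v)}=O(n)$ for every $v\in\F_x$;
\item $\displaystyle\liminf_{n\to\infty} n^{A}d^{-n/2}\norm{df^n_x(v)}>0$ for every $v\notin\F_x$.
\end{enumerate}
In particular $\liminf\frac1n\log\norm{df^n_x(v)}\geq\frac{\log d}{2}$ for every $v\notin\F_x$.
\end{thm}

We work with the eigenvalues of the forms $(f^n)^*\omega$, that is, with the squared singular values of $df^n$. The only dynamical input is that $(f^n)^*\omega$ and $d^nT$ differ by the $dd^c$ of a uniformly bounded function.

For item \emph{i.} we keep one integration by parts from \cite[Thm 3.4]{fatou}, namely \eqref{eq:stokes1} below, together with the idea of summing it against $n^{-2}$. The theory of tangent vectors to currents is replaced by an inequality between diagonal forms, which bounds the $(q+1)$-th eigenvalue directly.

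For item \emph{ii.} the argument is unrelated to that of \cite{fatou}. Put $\omega_n=d^{-n}(f^n)^*\omega$. The set where the $q$-th eigenvalue of $\omega_n$ is small has small mass for $\omega_n^q\wedge\omega^{k-q}$, since that eigenvalue is a factor of the density. We detect this set by an explicit smooth function whose $dd^c$ has mass $O(d^n)$. As the potential of $T-\omega_{n+m}$ is $O(d^{-n-m})$, Stokes' formula transfers the estimate to $\sigma_{T^q}$ with an error $O(d^{-m})$.

The tools in this second part have a history. Testing Green currents against differences of quasi-psh functions is a technique of Dinh and Sibony, see \cite{ds-survey}. They also used the plurisubharmonicity of the logarithm of the Jacobian to bound the sum of the Lyapunov exponents from below \cite{ds-pl}. The corresponding property of exterior powers of a holomorphic matrix is classical \cite{aupetit}, and was applied to partial sums of exponents by Pham \cite{pham}. The optimization in $m$ is modelled on the usual proof that Green functions are H\"older continuous. Related expansion estimates were obtained in other ways by De Th\'elin \cite{dt-exp}, for invariant measures, and by De Th\'elin, Gauthier and Vigny \cite{dtgv}, for the trace measure of a bifurcation current.

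\subsection{Outline}
Section \ref{sec:prel} fixes the notation and records some linear algebra. The upper and lower estimates are proved in Sections \ref{sec:upper} and \ref{sec:lower}, independently of each other. In Section \ref{sec:conclusion} we combine them, and then remove $(H_q)$ from two further results of \cite{fatou}. No statement of that paper is used in the proofs.

\section{Preliminaries on currents and eigenvalues}\label{sec:prel}

\subsection{The Green current}
Let $\pi:\cc^{k+1}\setminus\set0\to\pk$ be the projection. We take $dd^c=\frac{i}{2\pi}\partial\overline\partial$ and $\pi^*\omega=dd^c\log\norm{z}^2$, so that $\int\omega^k=1$. Tangent vectors are measured in the Fubini--Study metric. We write
$$p=k-q,\qquad \sigma=T^q\wedge\omega^p,\qquad \omega_n=d^{-n}(f^n)^*\omega .$$

We need two standard facts (see \cite{ds-survey} and \cite[Chap. III]{demailly}). The first is that $T=\omega+dd^cg$ with $g$ continuous, and $f^*T=d\cdot T$. Hence
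\begin{equation}\label{eq:green}
T-\omega_n=d^{-n}dd^c(g\circ f^n)\qquad\text{for all } n\geq0.
\end{equation}
The second is that wedge products of closed positive $(1,1)$ currents with continuous local potentials, defined inductively by $dd^cu\wedge S=dd^c(uS)$, are closed positive currents. These products are symmetric and multilinear, and their masses can be computed in cohomology. Since $T$ and $\omega_n$ are cohomologous to $\omega$, any product of $k$ factors chosen among them is a probability measure. This applies to $\sigma$.

\subsection{Eigenvalues of $(1,1)$ forms}
A continuous $(1,1)$ form $\alpha\geq0$ is a field of nonnegative Hermitian forms. Denote its eigenvalues with respect to $\omega$ by $\la_1(\alpha)\geq\cdots\geq\la_k(\alpha)$. These are continuous functions on $\pk$, and by the min-max principle they are nondecreasing in $\alpha$. Let $e_j(\alpha)$ be their $j$-th elementary symmetric function, with $e_0=1$. The eigenvalues of $(f^n)^*\omega$ at $x$ are the squares of the singular values of $df^n_x$.

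\begin{lem}\label{lem:linear}
For $\alpha$ as above:
\begin{enumerate}[i.]
\item $e_j(\alpha)\,\omega^k=\binom kj\,\alpha^j\wedge\omega^{k-j}$ for $0\leq j\leq k$;
\item $e_q(\alpha)\leq k\,\la_q(\alpha)\,e_{q-1}(\alpha)$ for $1\leq q\leq k$;
\item $\la_{q+1}(\alpha)\,\sigma\leq p\; T^q\wedge\alpha\wedge\omega^{p-1}$ for $1\leq q\leq k-1$.
\end{enumerate}
\end{lem}

\begin{proof}
At a given point choose a basis $(\xi_j)$ of $(1,0)$ covectors in which $\omega=\sum\theta_j$ and $\alpha=\sum\la_j\theta_j$, where $\theta_j=i\xi_j\wedge\overline\xi_j$. Expanding the products gives \emph{i}. For \emph{ii.}, note that the last factor of each monomial of $e_q$ is at most $\la_q$. Deleting it leaves a monomial of $e_{q-1}$, and each of these arises at most $k$ times.

For \emph{iii.}, put $\theta_I=\bigwedge_{j\in I}\theta_j$. Then
$$p\,\alpha\wedge\omega^{p-1}-\la_{q+1}\omega^p=p!\sum_{\abs I=p}\Big(\sum_{j\in I}\la_j-\la_{q+1}\Big)\theta_I .$$
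A set of $p=k-q$ indices always contains some $j\leq q+1$, so all the coefficients are nonnegative. The left hand side is thus a continuous strongly positive form, and its product with $T^q$ is a positive measure.
\end{proof}

\section{Upper estimates in $k-q$ directions}\label{sec:upper}

\begin{thm}\label{thm:upper}
Let $1\leq q\leq k-1$. For $\sigma$-a.e. $x\notin J_{q+1}$ there are a number $\Lambda(x)<\infty$ and a subspace $V_x\subset T_x\pk$ of dimension $k-q$ such that
$$\norm{df^n_x(v)}^2\leq\Lambda(x)\,n^2\norm v^2\qquad\text{for all } v\in V_x \text{ and } n\geq1.$$
\end{thm}

\begin{proof}
Choose a smooth function $\chi\geq0$ whose zero set is $J_{q+1}$. Then $\chi T^{q+1}=0$, so \eqref{eq:green} and Stokes' formula give
\begin{equation}\label{eq:stokes1}
\int\chi\,T^q\wedge(f^n)^*\omega\wedge\omega^{p-1}=-\int(g\circ f^n)\,dd^c\chi\wedge T^q\wedge\omega^{p-1}\leq C,
\end{equation}
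where $C$ does not depend on $n$. Apply Lemma \ref{lem:linear}.\emph{iii} to $\alpha_N=\sum_{n=1}^Nn^{-2}(f^n)^*\omega$. We get
$$\int\chi\,\la_{q+1}(\alpha_N)\,\sigma\leq 2pC\qquad\text{for every } N.$$
The functions $\la_{q+1}(\alpha_N)$ increase to a limit $\Lambda$, and by monotone convergence $\Lambda(x)<\infty$ for $\sigma$-a.e. $x\notin J_{q+1}$.

At such a point, the last $k-q$ eigenvectors of $\alpha_N$ span a subspace $W_N$ on which $\alpha_N\leq\Lambda(x)\omega$. So the required inequality holds for $v\in W_N$ and $n\leq N$. Take for $V_x$ any cluster value of $(W_N)$ in the Grassmannian.
\end{proof}

This already proves the first theorem of \cite{fatou}, because $V_x\subset\F_x$.

\section{Lower estimates in $q$ directions}\label{sec:lower}

In this section $1\leq q\leq k$, and the set $J_{q+1}$ plays no role.

\begin{thm}\label{thm:lower}
There are constants $C,a>0$ such that for all $n\geq0$ and $0<t\leq1$,
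$$\sigma\big(\set{\la_q(\omega_n)\leq t}\big)\leq Ct^a .$$
\end{thm}

Taking $t=n^{-2/a}$ and $A=1/a$, the Borel--Cantelli lemma yields:

\begin{cor}\label{cor:lower}
For $\sigma$-a.e. $x$ and all large enough $n$, the $q$-th largest singular value of $df^n_x$ is at least $n^{-A}d^{n/2}$.
\end{cor}

The test function in the proof of the theorem is built from the following lemma.

\begin{lem}\label{lem:psh}
Let $B=\sum_{j=0}^qc_je_j(\omega_n)$, with constants $c_j\geq0$ and $c_0>0$. Then $\log B$ is smooth and $dd^c\log B\geq-(q+1)(f^n)^*\omega$.
\end{lem}

\begin{proof}
Smoothness follows from Lemma \ref{lem:linear}.\emph{i} and $B\geq c_0$. Let $H:\cc^{k+1}\to\cc^{k+1}$ be a homogeneous polynomial lift of $f^n$, and put $\eta_j=e_j((f^n)^*\omega)=d^{nj}e_j(\omega_n)$. This is the squared Hilbert--Schmidt norm of $\bigwedge^jdf^n$. We claim that on $\cc^{k+1}\setminus\set0$,
\begin{equation}\label{eq:minors}
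\frac{\eta_j\circ\pi}{\norm z^{2j}}=\frac{1}{\norm H^{2j+2}}\sum_{i_1<\cdots<i_j}\norm{H\wedge\partial_{i_1}H\wedge\cdots\wedge\partial_{i_j}H}^2 .
\end{equation}
Indeed, scale the metric so that $d\pi_w$, whose kernel is $\cc w$, is a similarity of ratio $1/\norm w$ on $w^\perp$. Then
$$\norm{d\pi_w(v_1)\wedge\cdots\wedge d\pi_w(v_j)}=\norm w^{-j-1}\norm{w\wedge v_1\wedge\cdots\wedge v_j}.$$
Now compute the squared Hilbert--Schmidt norm of the $j$-th exterior power of the differential of $f^n\circ\pi=\pi\circ H$ at $z$. An orthonormal basis adapted to $\cc z\oplus z^\perp$ gives the left hand side of \eqref{eq:minors}, and the standard basis gives the right hand side.

By \eqref{eq:minors}, $\norm H^{2q+2}\,B\circ\pi$ is a finite sum of squared moduli of polynomials, so its logarithm is psh. Since $dd^c\log\norm H^2=\pi^*(f^n)^*\omega$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
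Fix $n$ and $t$. Write $e_j=e_j(\omega_n)$ and $E=e_0+\cdots+e_{q-1}\geq1$, and define
$$u_1=\log(e_q+tE),\qquad u_2=\log(e_q+2tE),\qquad \varphi=u_2-u_1=\log\Big(1+\frac{tE}{e_q+tE}\Big).$$
The function $\varphi$ is smooth and positive. Where $\la_q(\omega_n)\leq t$ we have $e_q\leq ktE$ by Lemma \ref{lem:linear}.\emph{ii}, hence $\varphi\geq\log\frac{k+2}{k+1}$. It is therefore enough to show that $\int\varphi\,\sigma=O(t^a)$, uniformly in $n$. Let $m\geq0$ be an integer to be chosen later, and put $N=n+m$.

\medskip

\noindent\textbf{Step 1.} The integral of $\varphi$ against $\omega_N^q\wedge\omega^p$.

Choose $M\geq1$ with $\omega_1\leq M\omega$. Pulling this back by the iterates of $f$ gives $\omega_N\leq M^m\omega_n$, so $\omega_N^q\wedge\omega^p\leq M^{qm}e_q\,\omega^k$ by Lemma \ref{lem:linear}.\emph{i}. The same lemma shows that $\int e_j\,\omega^k=\binom kj$. Moreover $\varphi e_q\leq tE$, because $\log(1+s)\leq s$. Thus
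\begin{equation}\label{eq:smooth}
\int\varphi\,\omega_N^q\wedge\omega^p\leq M^{qm}\,t\int E\,\omega^k\leq2^kM^{qm}t .
\end{equation}

\medskip

\noindent\textbf{Step 2.} Passing from $\omega_N^q$ to $T^q$.

We have $T^q-\omega_N^q=(T-\omega_N)\wedge R$, where $R=\sum_{j=0}^{q-1}T^j\wedge\omega_N^{q-1-j}$ is closed, positive and cohomologous to $q\,\omega^{q-1}$. By \eqref{eq:green} and Stokes' formula,
$$\int\varphi\,(T^q-\omega_N^q)\wedge\omega^p=d^{-N}\int(g\circ f^N)\,dd^c\varphi\wedge R\wedge\omega^p .$$
Now $dd^c\varphi\wedge R\wedge\omega^p=\nu_2-\nu_1$, where
$$\nu_i=\big(dd^cu_i+(q+1)(f^n)^*\omega\big)\wedge R\wedge\omega^p .$$
By Lemma \ref{lem:psh} the measures $\nu_i$ are positive, and by cohomology each has mass $q(q+1)d^n$. Together with \eqref{eq:smooth}, this gives
\begin{equation}\label{eq:final}
\int\varphi\,\sigma\leq2^kM^{qm}t+2q(q+1)\norm g_\infty d^{-m}.
\end{equation}

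Finally put $b=dM^q$ and $a=\log d/\log b$, and choose $m$ so that $b^{-m-1}<t\leq b^{-m}$. Then $M^{qm}t\leq d^{-m}\leq d\cdot t^a$, and the right hand side of \eqref{eq:final} is $O(t^a)$, uniformly in $n$.
\end{proof}

\section{Conclusion and complements}\label{sec:conclusion}

\subsection{Proof of Theorem \ref{thm:main}}
Fix a point $x$ at which the conclusions of Theorem \ref{thm:upper} and Corollary \ref{cor:lower} both hold. Let $U_n\subset T_x\pk$ be spanned by the first $q$ eigenvectors of $(f^n)^*\omega$. For large $n$, the map $df^n_x$ expands every vector of $U_n$ by a factor at least $n^{-A}d^{n/2}$.

Let $v\notin V_x$. The space $V_x\oplus\cc v$ has dimension $k-q+1$, so it contains a unit vector of $U_n$. Write this vector as $v_n+c_nv$, with $v_n\in V_x$. Since the direct sum does not depend on $n$, both $\norm{v_n}$ and $\abs{c_n}$ are bounded by a constant $K$. Hence for large $n$,
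$$n^{-A}d^{n/2}\leq K\sqrt{\Lambda(x)}\,n+K\norm{df^n_x(v)} .$$
So $\liminf n^Ad^{-n/2}\norm{df^n_x(v)}\geq1/K$, and in particular $v\notin\F_x$. As $V_x\subset\F_x$, we conclude that $\F_x=V_x$, and both items follow. \qed

\subsection{Complements}
The next two corollaries are proved under the hypothesis $(H_q)$ in \cite[\S5]{fatou}, the first one with a limsup. In both, $1\leq q\leq k-1$.

\begin{cor}
For $\sigma$-a.e. $x\in J_q$, almost every $q$-dimensional subspace $W\subset T_x\pk$ satisfies
$$\liminf_{n\to\infty}\frac1n\log\min_{v\in W,\ \norm v=1}\norm{df^n_x(v)}\geq\frac{\log d}2 .$$
\end{cor}

\begin{proof}
Take $x$ as in Corollary \ref{cor:lower}, and let $P_n$ be the orthogonal projection onto the space $U_n$ defined above. Let $D_n(W)$ be the product of the singular values of $P_n|_W$, all of which are at most $1$. For large $n$ and every unit vector $v\in W$,
$$\norm{df^n_x(v)}\geq n^{-A}d^{n/2}\norm{P_nv}\geq n^{-A}d^{n/2}D_n(W).$$
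The function $D_n$ is the modulus of a normalized Pl\"ucker coordinate, so $\log D_n$ is integrable on the Grassmannian. By unitary invariance its distribution does not depend on $n$. The Borel--Cantelli lemma then shows that $\frac1n\log D_n(W)\to0$ for almost every $W$.
\end{proof}

\begin{cor}
At $\sigma$-a.e. $x\notin J_{q+1}$, the current $T^q$ is decomposable with tangent space $\F_x$. That is, for every continuous $(p,p)$ form $\psi$, the density of $T^q\wedge\psi$ with respect to $\sigma$ is given by $\psi|_{\F_x}/\omega^p|_{\F_x}$ outside $J_{q+1}$.
\end{cor}

\begin{proof}
We argue as in \cite{fatou}. The current $T^q=\lim\omega_n^q$ is strongly positive, hence so is its density with respect to $\sigma$. This means that for a.e. $x$ there are finitely many $p$-dimensional subspaces $L_i\subset T_x\pk$ and weights $c_i>0$ of sum $1$, independent of $\psi$, such that the density of $T^q\wedge\psi$ at $x$ is $\sum c_i\,\psi|_{L_i}/\omega^p|_{L_i}$. Summing \eqref{eq:stokes1} against $n^{-2}$, we find that
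$$\sum_{n\geq1} n^{-2}\trace\big((f^n)^*\omega|_{L_i}\big)<\infty$$
for a.e. $x\notin J_{q+1}$ and every $i$. Thus $L_i\subset\F_x$, and equality holds by Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
For $q=k$ we have $\sigma=\mu$, and Corollary \ref{cor:lower} bounds the smallest singular value of $df^n$ from below. So Section \ref{sec:lower} also reproves the Briend--Duval inequality.
\end{rmk}

\end{document}
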